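\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\db}{\bar\partial}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\newtheorem{es}[teo]{Example}
\newtheorem{oss}[teo]{Remark}

\title{Global Borel--Ritt and vanishing theorems for multi-asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
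\maketitle

\begin{abstract}
Honda and Prelli proved that the Borel--Ritt sequence of multi-asymptotics is exact on stalks, outside the fixed points of a non-degenerate action. For an arbitrary action in their local model, we determine all the connected conic open sets $W$ on which the sequence of sections is exact. The map sending a function to its expansion is always either surjective or injective, and never both. It is surjective precisely when $W$ carries a holomorphic logarithm of positive weight. The same criterion holds for simultaneously linearizable families in a Stein manifold. In the local model we also characterize the conic open sets on which the multi-specialization of flat Whitney holomorphic functions has no higher cohomology.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In \cite{HP13} and \cite{HP15}, Honda and Prelli attached to a family $\chi=\{Z_1,\dots,Z_\ell\}$ of complex submanifolds a space of directions $S_\chi$, with an action $\mu$ of $(\R^+)^\ell$. By specializing Whitney holomorphic functions they obtained the sheaf $\A_\chi$ of multi-asymptotically developable functions, its subsheaf $\A^{<0}_\chi$ of flat functions, and the sheaf $\A^{CF}_\chi$ of consistent families of coefficients. Their Borel--Ritt theorem \cite[\S4.5]{HP15} assumes that $\mu$ is non-degenerate. It says that, outside the fixed points, the specialized complexes are concentrated in degree zero and
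$$
0\to\A^{<0}_\chi\to\A_\chi\to\A^{CF}_\chi\to0
$$
is an exact sequence of sheaves. Thus a consistent family on a multicone is the expansion of a function on some smaller multicone.

In one variable much more is true. Ritt's theorem holds on a sector of any opening, whereas on a punctured disc an expansion converges and determines the function. In several variables, the results of this kind known to us concern special shapes: see \cite{Ma84,GS99,HS00} for polysectors, and \cite{CMS07,MS19} for sectors in a monomial or in an analytic germ. Recent work on multi-specialization, such as \cite{Sa26}, deals with microlocal questions.

In this paper we solve the global problem, for every action and every conic open set. We call a holomorphic function $w$ on a connected conic open set $W\subset S_\chi$ a \emph{positive logarithm} if
$$
w(\mu(\zeta,\lambda))=w(\zeta)+c_1\log\lambda_1+\dots+c_\ell\log\lambda_\ell
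\quad\text{with all }c_j>0.
$$
Theorem \ref{th:main} says that $\A_\chi(W)\to\A^{CF}_\chi(W)$ is surjective if and only if $W$ has a positive logarithm, and is injective in all other cases. The only obstruction to such a logarithm is a \emph{positive circle}, that is, a closed orbit of the rotation obtained by complexifying a contracting flow of the action. The circle need not lie in $W$, but it always lies in the envelope of holomorphy of $W$. When there is no obstruction, no shrinking is needed. In particular the Borel--Ritt theorem holds on a whole multicone (Corollary \ref{cor:multicone}).

The vanishing theorem also has a sharp global form. By Theorem \ref{th:vanishing}, the multi-specialization of flat Whitney holomorphic functions has no higher cohomology on $W$ if and only if $W$ is Stein and contains no positive circle. The local Borel--Ritt and flat vanishing theorems of \cite{HP15} follow by taking $W$ small.

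Several tools are borrowed. The convergence factors go back to Ritt, and the approximating functions to Majima \cite{Ma84} and \cite{HP13}. Gaussian regularization is Gelfand's classical construction of analytic vectors. The globalization of a real action and its quotients by lattices are studied in \cite{HI97,MO09}. Our Stein neighborhoods, obtained from Kiselman's minimum principle \cite{Ki78}, play the role of the tuboids of \cite{BI76}. The passage from vanishing cohomology to the Stein property adapts a classical argument; see \cite{La66}.

Section \ref{s:sections} describes the sections of the three sheaves. Section \ref{s:log} proves the alternative between logarithms and circles. The Borel--Ritt theorem is proved in Section \ref{s:BR}, first in the local model and then on Stein manifolds. Section \ref{s:van} contains the vanishing theorem, which we prove in the local model only, and Section \ref{s:ex} gives examples. A Poincar\'e lemma on the multi-normal deformation is postponed to the Appendix.

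\section{Multi-asymptotics on conic open sets}\label{s:sections}

In this section we fix the notation and recall what is needed from \cite{HP15}.

\subsection{The local model}

Except in Subsection \ref{ss:stein}, we work in the local model of \cite[\S1.4]{HP15}. Thus $X=\CC^n$, and the action is given by arbitrary non-zero vectors $a_1,\dots,a_\ell\in\Z^n_{\ge0}$. They are the rows of the matrix $A_\chi$, with denominators cleared and with one column for each coordinate. We write $|\cdot|$ for the maximum norm of a vector and for the length of a multi-index, and $\|\cdot\|$ for the Euclidean norm. For $\tau,z\in\CC^n$ and $s\in\R^\ell$ set
$$
e^\tau z=(e^{\tau_1}z_1,\dots,e^{\tau_n}z_n),\qquad x(s)=\sum_js_ja_j,
$$
$$
\g=x(\R^\ell),\qquad \sigma=x(\R^\ell_{\ge0}),\qquad a=a_1+\dots+a_\ell .
$$
Let $I_j=\{i;\,a_{ji}>0\}$, $Z_j=\{z_i=0\ (i\in I_j)\}$ and $Z=\bigcup_jZ_j$. Let $d(z)$ be the distance from $z$ to $Z$ in the maximum norm. For $\emptyset\ne J\subset\{1,\dots,\ell\}$ put $I_J=\bigcup_{j\in J}I_j$, and let $\pi_J$ be the coordinate projection onto $\bigcap_{j\in J}Z_j$.

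The multi-normal deformation is $\widetilde X=\CC^n_\zeta\times\R^\ell_t$, and $S_\chi=\{t=0\}$ is identified with $\CC^n$. On $\Omega=\{t_1,\dots,t_\ell>0\}$ we write $t_j=e^{-s_j}$, so that the projection to $X$ is $p(\zeta,s)=e^{-x(s)}\zeta$. A set is \emph{conic} if it is invariant under $e^{\g}$. A \emph{conic domain} is a non-empty connected conic open set. The points of $Z\subset S_\chi$ are among the fixed points of \cite[\S2.1]{HP15}.

For $K\subset\CC^n$ and $R\ge0$ set
$$
K[R]=\{e^{-x(s)}\zeta;\ \zeta\in K,\ s_1,\dots,s_\ell\ge R\}.
$$
Note that $\pi_J(K[R])$ lies in the closure of $K[R]$. If $K$ is compact and disjoint from $Z$, then
\begin{equation}\label{eq:d}
C^{-1}e^{-|a||s|}\le d(e^{-x(s)}\zeta)\le Ce^{-|s|}\qquad(\zeta\in K,\ s\in\R^\ell_{\ge0}).
\end{equation}
Indeed, no component of $x(s)$ exceeds $|a||s|$, and those with index in $I_j$ are at least $s_j$. Hence, for a neighborhood $K'$ of such a $K$,
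\begin{equation}\label{eq:disc}
\{z';\ |z'-z|<C^{-1}d(z)^{|a|}\}\subset K'[R]\qquad(z\in K[R]).
\end{equation}
A smooth function is \emph{flat} on a bounded set if each of its derivatives is $O(d^N)$ there for every $N$. It is \emph{moderate} if each derivative is $O(d^{-N})$ for some $N$. For a holomorphic function, \eqref{eq:disc} and Cauchy's inequalities reduce these conditions on $K[R]$ to bounds for the function itself on $K'[R]$.

A \emph{box} is a product $B$ of $n$ plane domains, each of which is a disc centered at $0$ or an annular sector $\{r<|z_i|<r',\ \theta<\arg z_i<\theta'\}$ with $r>0$ and $\theta'-\theta<\pi$. The boxes form a basis of the topology. The sets $B[R]$ with $\zeta\in B$ are cofinal among the open sets $U$ with $\zeta\notin C_\chi(X\setminus U)$. They are therefore cofinal with the multicones at $\zeta$ \cite[\S2.3]{HP15}.

Two points $z,z'\in B[R]$ without zero coordinates are joined in $B[R]$ by the path $(z_i^{1-r}z_i'^{\,r})_i$, $0\le r\le1$, the arguments being chosen at distance at most $\pi$. Its length is $O(|z-z'|)$. So by Whitney's theorem \cite{Wh34}, a smooth function with bounded derivatives on $B[R]$ extends to a smooth function on $X$.

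\subsection{The sheaves and their sections}

Consider the distinguished triangle of \cite[\S4.4]{HP15},
\begin{equation}\label{eq:triangle}
\K:=\rho^{-1}\nu^{sa}_\chi\OO^{\mathrm w}_{X|X\setminus Z}\to
\rho^{-1}\nu^{sa}_\chi\OO^{\mathrm w}_X\to
\rho^{-1}\nu^{sa}_\chi\OO^{\mathrm w}_{X|Z}\stackrel{+}{\to}.
\end{equation}
We denote its cohomology sheaves of degree zero by $\A^{<0}_\chi$, $\A_\chi$ and $\A^{CF}_\chi$, on the whole of $S_\chi$. Outside the fixed points they are the classical sheaves with these names \cite[\S4.5]{HP15}.

The stalks of a multi-specialization are inductive limits over multicones, and Whitney $C^\infty$-functions have no higher cohomology on a multicone \cite[\S\S3.1, 4.2, 4.4]{HP15}. Consequently the three objects in \eqref{eq:triangle} are the Dolbeault complexes with coefficients in the sheaves $\E^{<0}$, $\E$ and $\E/\E^{<0}$ described as follows. A smooth function with bounded derivatives on $B[R]$ gives a section of $\E$ over $B$, and every section is locally of this form. Two functions have the same germ at $\zeta$ if they agree on some $B'[R']$ with $\zeta\in B'$. The subsheaf $\E^{<0}$ is given by the functions whose jet vanishes on $\overline{B[R]}\cap Z$. By Taylor's formula at the points $\pi_{\{j\}}(z)$, these are the flat functions. The stalks at two points of an orbit are canonically equal, and sections are locally constant along orbits.

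\begin{df}
An open set $U\subset\CC^n$ is \emph{stable} if $e^{-x}U\subset U$ for all $x\in\sigma$. We say that it \emph{generates} the conic set $e^{\g}U=\bigcup_{k\ge0}e^{ka}U$.

We denote by $\sA(U)$ the space of holomorphic functions on $U$ whose derivatives of all orders are bounded on $K[0]$ for every compact $K\subset U$.

A \emph{consistent family} on $U$ is a family of holomorphic functions $f_{J,\alpha}$ on $U$, indexed by $J\neq\emptyset$ and $\alpha\in\Z_{\ge0}^{I_J}$, with the following property: $U$ is a union of boxes $B$ for each of which there is $g\in C^\infty(X)$ with
\begin{equation}\label{eq:coef}
f_{J,\alpha}=(\partial_z^\alpha g)\circ\pi_J\quad\text{on }B[0]\quad\text{for all }J,\alpha.
\end{equation}
We denote the space of consistent families by $\sA^{CF}(U)$.
\end{df}

Taking for $g$ an extension of $f|_{B[0]}$, where $\overline B\subset U$, we obtain the Borel map $T:\sA(U)\to\sA^{CF}(U)$. Suppose that $\db g$ is flat on $B[0]$. Then the right-hand sides of \eqref{eq:coef} are holomorphic there, and by Taylor's formula they all vanish if and only if $g$ is flat on $B[0]$.

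\begin{lem}\label{lem:sections}
Let $W$ be a conic open set, and let $U$ range over the stable open sets generating $W$.
\begin{enumerate}
\item $\A_\chi(W)$ is the union of the spaces $\sA(U)$, and $\A^{<0}_\chi(W)$ is the union of the kernels of $T$.
\item A section of $\A^{CF}_\chi$ over $W$ determines a consistent family $F$ on some $U$. Every $f\in\sA(U)$ with $Tf=F$ is mapped to this section.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f,f'$ be holomorphic on stable open sets containing $z$, and suppose that they have the same germ at $z$, regarded as a point of $S_\chi$. Then they agree near $e^{-ra}z$ for large $r$. Analytic continuation along $\{e^{-ra}z;\,r\ge0\}$ shows that they agree near $z$. In particular $\sA(U)\to\A_\chi(W)$ is injective.

A section of $\A_\chi$ is given by functions on sets $B[R]$, where the boxes $B$ cover $W$. As the section is constant along orbits, the function on $B[R]$ represents its germ at every $z\in B[R]$. Hence these functions glue on the union $U$ of the sets $B[R]$. This proves 1.

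A section of $\A^{CF}_\chi$ is given on sets $B[R]$ by functions $g$ with $\db g$ flat, modulo flat functions. The holomorphic functions $(\partial_z^\alpha g)\circ\pi_J$ glue in the same way. If $Tf=F$, then $f-g$ is flat, which proves 2.
\end{proof}

\section{Logarithms and circles}\label{s:log}

In this section we find the obstruction to a positive logarithm. We refer to \cite[Chapters 1 and 2]{JP00} for Riemann domains, envelopes of holomorphy and $L^2$-estimates on them.

\subsection{The envelope of a conic domain}

A Riemann domain is a connected Hausdorff manifold $Y$ with a local biholomorphism $\varpi:Y\to\CC^n$. Let $\delta_Y(y)$ be the radius of the largest ball about $\varpi(y)$ over which the local inverse $\varpi_y^{-1}$ is defined. By Oka's theorem, $Y$ is Stein if and only if $-\log\delta_Y$ is plurisubharmonic (the constant $-\infty$ being allowed). We write $\widehat W$ for the envelope of holomorphy of a domain $W$.

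\begin{oss}\label{rem:cont}
Let a real subspace of $\CC^n$ act on $Y$ by homeomorphisms lying over the maps $e^\tau$. If $\tau\mapsto\tau\cdot y_0$ is continuous at $0$ for one point $y_0$, then the action is continuous. Indeed, on a relatively compact domain containing $y_0$ and for small $\tau$, the maps $y\mapsto\tau\cdot y$ and $y\mapsto\varpi_y^{-1}(e^\tau\varpi(y))$ are two lifts of one map, and they agree at $y_0$.
\end{oss}

In particular, the action of $\g$ on a conic domain $W$ extends to a continuous action on $\widehat W$.

\begin{lem}\label{lem:limit}
Let $U$ be a stable open set generating a conic domain $W$, and set $U_k=e^{ka}U$. Then $U$ is connected and $\widehat W=\varinjlim\widehat{U_k}$. Every loop in $\widehat W$ based at a point of $W$ lifts, for large $k$, to a loop in $\widehat{U_k}$ with the same base point.
\end{lem}

\begin{proof}
For large $r$, the map $e^{-ra}$ sends a given path in $W$ into $U$. Hence $U$ is connected. Set $Y=\varinjlim\widehat{U_k}$. Suppose that two sections of $\widehat{U_k}$ over a convex open set have the same value in $Y$ at one point. Then they have the same value in some $\widehat{U_{k'}}$, and so they coincide there. This shows that $Y$ is Hausdorff. Applied to a finite covering by small balls, it also shows that loops and closed balls in $Y$ lift to some $\widehat{U_k}$. Thus $\delta_Y$ is the increasing limit of the functions $\delta_{\widehat{U_k}}$, and $Y$ is Stein. Since $\OO(Y)=\varprojlim\OO(U_k)=\OO(W)$, it is the envelope of $W$.
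\end{proof}

\subsection{The group of periods}

\begin{df}
Let $Y$ be a Riemann domain with a continuous action $y\mapsto e^xy$ of $\g$ lying over the action on $\CC^n$.

A \emph{logarithm of weight} $c\in\g^*$ is a function $w\in\OO(Y)$ with $w(e^xy)=w(y)+c(x)$ for all $x\in\g$. It is \emph{positive} if $c(a_j)>0$ for all $j$.

A \emph{circle of direction} $u\in\g\cap\Z^n$ is a continuous $2\pi$-periodic map $y(\cdot):\R\to Y$ with $\varpi(y(\theta))=e^{\ii\theta u}\varpi(y(0))$. It is \emph{positive} if $u\in\sigma\setminus\{0\}$. A circle may be constant.
\end{df}

\begin{teo}\label{th:periods}
Let $Y$ be as above, and assume that it is Stein. There is a subgroup $\Lambda$ of $\Lambda_0:=\g\cap\Z^n$ with the following properties.
\begin{enumerate}
\item For every $u\in\Lambda$, a circle of direction $u$ passes through every point of $Y$.
\item For every $c\in\g^*$ vanishing on $\Lambda$, there is a logarithm of weight $c$ on $Y$.
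\end{enumerate}
\end{teo}

The proof needs enough functions of exponential growth along the orbits. Set $\delta=\min(1,\delta_Y)$, and let $\mathcal H$ be the space of $f\in\OO(Y)$ with
$$
\|f\|_{\mathcal H}^2=\int_Y|f|^2\,\delta^3\,(1+\|\varpi\|^2)^{-n-2}<\infty .
$$

\begin{lem}\label{lem:peak}
\begin{enumerate}
\item With $N=2n+4$, we have $|f(e^xy)|\le C\|f\|_{\mathcal H}\,e^{N|x|}$ for $f\in\mathcal H$ and $x\in\g$, locally uniformly in $y$.
\item For each $y\in Y$ there is $f_y\in\mathcal H$ which equals $1$ at $y$, vanishes at the other points over $\varpi(y)$, and satisfies
$\|f_y\|_{\mathcal H}^2\le C(1+\|\varpi(y)\|^2)^n\delta(y)$, where $C$ depends only on $n$.
\end{enumerate}
\end{lem}

\begin{proof}
The mean value inequality gives
$$
|f(y)|\le C\|f\|_{\mathcal H}\,\delta(y)^{-n-3/2}(1+\|\varpi(y)\|)^{n+2}.
$$
Since $\delta(e^xy)\ge e^{-|x|}\delta(y)$, claim 1 follows.

Let $\kappa$ be a cut-off function supported in the ball of radius $\delta(y)/2$ about $y$, equal to $1$ on the ball of radius $\delta(y)/4$, with $|\db\kappa|\le C/\delta(y)$. The function
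$\varphi=-3\log\delta+2n\log\|\varpi-\varpi(y)\|$ is plurisubharmonic. H\"ormander's theorem on Stein Riemann domains gives $h$ with $\db h=\db\kappa$ and
$$
\int_Y|h|^2e^{-\varphi}(1+\|\varpi\|^2)^{-2}\le\int_Y|\db\kappa|^2e^{-\varphi}\le C\delta(y).
$$
The smooth function $h$ vanishes at all points over $\varpi(y)$, because $e^{-\varphi}$ is not integrable there. As $\|\varpi-\varpi(y)\|^2\le(1+\|\varpi\|^2)(1+\|\varpi(y)\|^2)$, the function $f_y=\kappa-h$ satisfies 2.
\end{proof}

Let $\mathcal F$ be the space of $f\in\OO(Y)$ for which $(x,y)\mapsto f(e^xy)$ extends to a holomorphic function $(\tau,y)\mapsto(\tau^*f)(y)$ on $\g_\CC\times Y$. By the identity theorem, $f\mapsto\tau^*f$ is an action of $\g_\CC$ on $\mathcal F$. We define
$$
\Lambda=\{u\in\Lambda_0;\ (2\pi\ii u)^*f=f\text{ for all }f\in\mathcal F\}.
$$

\begin{proof}[Proof of Theorem \ref{th:periods}]
1. Fix $u\in\Lambda$ and $y\in Y$. Let $G_\epsilon$ be the Gaussian probability density of variance $\epsilon$ on $\g$. For $f\in\mathcal H$, Lemma \ref{lem:peak} shows that $f_\epsilon=\int_\g(f\circ e^x)G_\epsilon(x)\,dx$ tends to $f$ pointwise as $\epsilon\to0$. It belongs to $\mathcal F$, with
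$$
(\tau^*f_\epsilon)(y)=\int_\g f(e^xy)\,G_\epsilon(x-\tau)\,dx .
$$
The entire function $\lambda\mapsto((\lambda u)^*f_\epsilon)(y)$ is $2\pi\ii$-periodic and is $O(e^{N|u||\re\lambda|})$. So it is a linear combination of the functions $e^{k\lambda}$ with $k\in\Z$, $|k|\le N|u|$. This finite-dimensional space does not depend on $\epsilon$. In the limit we get
$$
f(e^{ru}y)=\sum_{|k|\le N|u|}c_k(f)\,e^{kr}\quad(r\in\R).
$$
The coefficients are determined by finitely many values of the left-hand side, so $|c_k(f)|\le C\|f\|_{\mathcal H}$.

Let $y(\theta)$ be the lift of $e^{\ii\theta u}\varpi(y)$ through $y$, on its maximal open interval of definition. The map $r+\ii\theta\mapsto e^{ru}y(\theta)$ is holomorphic, being a continuous lift of a holomorphic map. Therefore
$$
f(y(\theta))=\sum_kc_k(f)\,e^{\ii k\theta}\qquad(f\in\mathcal H).
$$
Taking $f=f_{y(\theta)}$ gives $1\le C\delta(y(\theta))^{1/2}$, with $C$ independent of $\theta$. Hence the lift is defined on all of $\R$. Taking $f=f_y$ gives $f_y(y(2\pi))=1$, that is, $y(2\pi)=y$.

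\medskip
2. Let $\mathscr S$ be the space of germs, at points of $\CC^n$, of families $(g_f)_{f\in\mathcal F}$ of holomorphic functions having a common domain. Its connected components are domains of existence, hence Stein Riemann domains by the theorems of Cartan--Thullen and Oka. Define $\iota:Y\to\mathscr S$ by $\iota(y)=(f\circ\varpi_y^{-1})_f$, and let $Y^*$ be the component containing $\iota(Y)$. The formula
$$
\tau\cdot(g_f)_f=(g_{\tau^*f}\circ e^{-\tau})_f
$$
defines an action of $\g_\CC$ on $\mathscr S$ by homeomorphisms lying over the maps $e^\tau$. The map $\iota$ is $\g$-equivariant. For small complex $\tau$, the identity theorem gives $\tau\cdot\iota(y)=\iota(\varpi_y^{-1}(e^\tau\varpi(y)))$. Hence $\g_\CC$ preserves $Y^*$. By Remark \ref{rem:cont} its action on $Y^*$ is continuous, and therefore holomorphic.

For $u\in\Lambda_0$, the element $2\pi\ii u$ acts over the identity of $\CC^n$. If it has a fixed point in $Y^*$, it is the identity of $Y^*$. Looking at $\iota(Y)$, we see that this happens exactly for $u\in\Lambda$. Thus $\Gamma=\Lambda_0/\Lambda$ acts freely on $Y^*$. Two sections of $Y^*$ over a ball are equal or disjoint. It follows that $Y^*/\Gamma$ is a Hausdorff Riemann domain and that $Y^*\to Y^*/\Gamma$ is a covering. Their boundary distances agree, so $Y^*/\Gamma$ is Stein.

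Since $H^1(Y^*/\Gamma;\OO)=0$, the affine bundle defined by the homomorphism $2\pi\ii c:\Gamma\to\CC$ has a holomorphic section. This is a function $w_0\in\OO(Y^*)$ with $w_0(2\pi\ii u\cdot y)=w_0(y)+2\pi\ii c(u)$ for $u\in\Lambda_0$. Average over the compact torus $\g/\Lambda_0$:
$$
w(y)=\int_{\g/\Lambda_0}\bigl(w_0(2\pi\ii x\cdot y)-2\pi\ii c(x)\bigr)\,dx .
$$
Then $w(\tau\cdot y)=w(y)+c(\tau)$ for $\tau\in\ii\g$, and hence for all $\tau\in\g_\CC$. The required logarithm is $w\circ\iota$.
\end{proof}

\begin{cor}\label{cor:alt}
For a conic domain $W$, exactly one of the following holds.
\begin{enumerate}
\item $W$ has a positive logarithm, and $\widehat W$ contains no positive circle.
\item $W$ has no positive logarithm, and for some $u\in\sigma\cap\Z^n\setminus\{0\}$ a circle of direction $u$ passes through every point of $\widehat W$.
\end{enumerate}
\end{cor}

\begin{proof}
A logarithm of weight $c$ extends to $\widehat W$ and satisfies $\sum_iu_iz_i\partial_{z_i}w=c(u)$ for $u\in\g$. Integration along a circle of direction $u$ gives $c(u)=0$. So a positive logarithm excludes positive circles.

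Apply Theorem \ref{th:periods} to $\widehat W$. If $\Lambda\cap\sigma\neq\{0\}$, we are in case 2. Otherwise the rational polyhedral cone $\R\Lambda\cap\sigma$ is $\{0\}$. The subspace $\R\Lambda$ then misses the convex hull of $a_1,\dots,a_\ell$. Hence some $c\in\g^*$ vanishes on $\Lambda$ and is positive at every $a_j$, and we are in case 1.
\end{proof}

\section{The Borel--Ritt exact sequence}\label{s:BR}

\subsection{The global theorem}

\begin{teo}\label{th:main}
Let $W\subset S_\chi$ be a conic domain, and let $U$ be a stable open set generating $W$. The following conditions are equivalent.
\begin{enumerate}
\item The sequence $0\to\A^{<0}_\chi(W)\to\A_\chi(W)\to\A^{CF}_\chi(W)\to0$ is exact.
\item The map $T:\sA(U)\to\sA^{CF}(U)$ is surjective.
\item $\A^{<0}_\chi(W)\ne0$, that is, $\A_\chi(W)\to\A^{CF}_\chi(W)$ is not injective.
\item $W$ has a positive logarithm.
\item $\widehat W$ contains no positive circle.
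\end{enumerate}
\end{teo}

We prove one lemma for each case of Corollary \ref{cor:alt}. Let $w$ be a positive logarithm on a conic open set $W$. We always normalize its weight by $c(a)=1$. Since $e^{a_j}$ fixes $Z_j$, the set $W$ does not meet $Z$. We have $w(e^{-x(s)}\zeta)=w(\zeta)-\sum_jc(a_j)s_j$. Hence \eqref{eq:d} gives, for compact $K\subset W$ and $\epsilon=\min_jc(a_j)/|a|$,
\begin{equation}\label{eq:w}
|\im w|\le C,\qquad C^{-1}d\le|e^w|\le Cd^{\,\epsilon}\qquad\text{on }K[0].
\end{equation}
In particular $e^{-w^2}$ is a non-zero element of $\A^{<0}_\chi(W)$.

\begin{lem}\label{lem:onto}
Let $U$ be a stable open set. If $e^\g U$ has a positive logarithm $w$, then $T:\sA(U)\to\sA^{CF}(U)$ is surjective.
\end{lem}

\begin{proof}
Given $F=(f_{J,\alpha})$, set
$$
P_N=\sum_{J\ne\emptyset}(-1)^{\#J+1}\sum_{\alpha\in\{0,\dots,N-1\}^{I_J}}f_{J,\alpha}\frac{z^\alpha}{\alpha!}\ \in\sA(U).
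$$
The operators $\Pi_ig=\sum_{k<N}\frac{z_i^k}{k!}(\partial_{z_i}^kg)|_{z_i=0}$ are commuting projections of $C^\infty(X)$. For $B$ and $g$ as in \eqref{eq:coef}, the restriction of $P_N$ to $B[0]$ extends to
$$
g-\prod_{j=1}^\ell\Bigl(1-\prod_{i\in I_j}\Pi_i\Bigr)g .
$$
The second term is annihilated by $\prod_{i\in I_j}\Pi_i$ for every $j$. So its derivatives $\partial_z^\alpha$ with $|\alpha|<N$ vanish on $Z$. Thus $TP_N$ and $F$ have the same coefficients for $|\alpha|<N$. By Taylor's formula, the holomorphic function $Q_N=P_{N+1}-P_N$ is $O(d^N)$ on $K[0]$ for every compact $K\subset U$.

The entire function $\eta(\lambda)=\pi^{-1/2}\int_0^\infty e^{-(\lambda+r)^2}dr$ satisfies, on each horizontal strip,
$$
|\eta(\lambda)|\le C|e^{-\lambda}|,\qquad|1-\eta(\lambda)|\le C_m|e^{m\lambda}|\quad(m\ge0).
$$
By \eqref{eq:w} we have, on $K[0]$, that $|\eta(w+R)|\le C_Ke^{-R}d^{-1}$ and that $1-\eta(w+R)$ is flat. Let $(K_N)$ be an exhaustion of $U$ by compact sets. Choose $R_N$ so large that
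$$
|Q_N\,\eta(w+R_N)|\le2^{-N}\min(1,d)^{N-1}\quad\text{on }K_N[0].
$$
Then $f=P_1+\sum_{N\ge1}Q_N\,\eta(w+R_N)$ is holomorphic on $U$. On $K_m[0]$ we have
$$
f-P_m=\sum_{1\le N<m}Q_N\bigl(\eta(w+R_N)-1\bigr)+\sum_{N\ge m}Q_N\,\eta(w+R_N)=O(d^{\,m-1}).
$$
If $K$ lies in the interior of $K_m$, then \eqref{eq:disc} gives $\partial_z^\alpha(f-P_m)=O(d^{\,m-1-|a||\alpha|})$ on $K[0]$. As $m$ is arbitrarily large, $f\in\sA(U)$ and $Tf=F$.
\end{proof}

For $t>0$ we write $t^uz=e^{(\log t)u}z$.

\begin{lem}\label{lem:conv}
Assume that case 2 of Corollary \ref{cor:alt} holds, and let $U$ be a stable open set generating $W$. There is a non-empty open set $U^\circ\subset U$ such that, for $z\in U^\circ$ and $f\in\sA(U)$, the function $f(t^uz)$ of $t\in(0,1)$ extends holomorphically to the unit disc.
\end{lem}

\begin{proof}
By Lemma \ref{lem:limit}, some $\widehat{U_k}$ contains a closed lift of a curve $e^{\ii\theta u}\zeta$, based at $\zeta\in U_k$. Applying $e^{-ka}$, we get a closed lift $y(\theta)$ in $\widehat U$ of the curve $e^{\ii\theta u}z$, with $y(0)=z\in U$. By compactness of the loop, the set $U^\circ$ of points $z$ with this property is open.

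The functions $f_r=f\circ e^{-ru}$, $r\ge0$, form a bounded $C^1$ curve in $\OO(U)$. They satisfy $\partial_rf_r=-\vartheta f_r$, where $\vartheta=\sum_iu_iz_i\partial_{z_i}$. Restriction is an isomorphism of Fr\'echet spaces $\OO(\widehat U)\to\OO(U)$, so the extensions $\hat f_r$ have the same properties. Moreover $\partial_\theta\,\hat f_r(y(\theta))=\ii(\vartheta\hat f_r)(y(\theta))$. Hence $\hat f_r(y(\theta))$ is a bounded holomorphic function of $t=e^{-r+\ii\theta}$ on the punctured disc. Its singularity is removable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Conditions 4 and 5 are equivalent by Corollary \ref{cor:alt}. Lemmas \ref{lem:onto} and \ref{lem:sections} give $4\Rightarrow2\Rightarrow1$, and the function $e^{-w^2}$ gives $4\Rightarrow3$. Assume now that 4 fails, and let $u$ be as in Corollary \ref{cor:alt}. We show that 3 and 1 fail. For some $j$ we have $u_i\ge1$ for all $i\in I_j$. So $d(t^uz)=O(t)$ as $t\to0$.

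Let $f\in\A^{<0}_\chi(W)$, represented on a stable open set as in Lemma \ref{lem:sections}. For $z$ in the open set given by Lemma \ref{lem:conv}, the function $f(t^uz)$ is holomorphic in the disc and vanishes to infinite order at $0$. Hence $f(z)=0$. The stable set is connected, so $f=0$.

By Borel's lemma there is $\psi\in C^\infty(\CC)$ whose Taylor series at $0$ is $\sum_kk!\,\lambda^k$. Put $h=z_1\cdots z_n$. As $h$ vanishes on $Z$, the form $\db(\psi\circ h)$ is flat, and $\psi\circ h$ defines a section of $\A^{CF}_\chi$. Suppose that it is the image of $f\in\A_\chi(W)$. We can choose a stable open set $U'$ generating $W$ such that $f\in\sA(U')$ and $f-\psi\circ h$ is flat on $K[0]$ for all compact $K\subset U'$. Then $f(t^uz)$ has the asymptotic expansion $\sum_kk!\,h(t^uz)^k$ as $t\to0$. This power series in $t$ diverges whenever $h(z)\ne0$, contrary to Lemma \ref{lem:conv}.
\end{proof}

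\subsection{The case of a multicone}

In this subsection we use the coordinate blocks $z^{(k)}$ and the multicones $S_H(V,\{\epsilon\})$ of \cite[\S3.1]{HP15}. They are stable. By \cite[\S3.5]{HP15}, a consistent family in the sense of that paper, composed with the projections $\pi_J$, is a consistent family in our sense.

\begin{cor}\label{cor:multicone}
Let $S=S_H(V,\{\epsilon\})$ be a multicone at a point $\zeta\notin Z$. Every consistent family on $S$ is the expansion of a function which is holomorphic on all of $S$ and has bounded derivatives on every multicone $S'$ properly contained in $S$.
\end{cor}

Outside the fixed points, the last condition is equivalent to multi-asymptotic developability on $S$ \cite[\S3.4]{HP15}.

\begin{proof}
Let $J_Z$ be the set of $k\ge1$ with $\zeta^{(k)}=0$. For each other $k\ge1$ choose a linear form $l_k$ with positive real part on the proper convex cone $V_k$. Since $\zeta\notin Z$, the sum of the functions $\log l_k(z^{(k)})$ is a positive logarithm on $V\supset e^\g S$. So Lemma \ref{lem:onto} applies. It remains to find a compact $K\subset S$ such that $K[0]$ contains a dense subset of $S'=S_H(V',\{\epsilon'\})$.

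Regard the $a_j$ as vectors indexed by the blocks. In the variables $\xi_k=\log|z^{(k)}|$, the monomial inequalities of $S'$, made non-strict, define a polyhedron $P$. By the description of the semigroup $\widehat{\mathcal G}$ in \cite[\S2.2]{HP15}, the exponents of the monomials in $H$ generate the cone
$$
\{\alpha;\ \langle a_j,\alpha\rangle\ge0\ (1\le j\le\ell),\ \alpha_k\ge0\ (k\in J_Z)\}.
$$
By duality, $P\subset Q-\sigma-\sum_{k\in J_Z}\R_{\ge0}e_k$ for a polytope $Q\subset P$, where the $e_k$ are the unit vectors. Let $K$ consist of the $z\in\overline{V'}$ with $|z^{(0)}|\le\epsilon'_0$ such that, for some $\xi\in Q$, we have $|z^{(k)}|\le e^{\xi_k}$ for all $k\ge1$, with equality for $k\notin J_Z$. The variables indexed by $J_Z$ occur with non-negative exponents, and only in upper bounds. So the compact set $K$ lies in $S$. Finally, $K[0]$ contains every point of $S'$ whose blocks are non-zero.
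\end{proof}

\subsection{Stein manifolds}\label{ss:stein}

Let now $X$ be a connected Stein manifold, and let $\chi=\{Z_1,\dots,Z_\ell\}$ be a family of closed complex submanifolds of positive codimension with connected intersection $M$. We assume that $\chi$ is simultaneously linearizable: near each point of $M$, all the $Z_j$ are coordinate subspaces in some holomorphic chart. Then $S_\chi$ is a complex manifold, and positive logarithms are defined as in the Introduction.

\begin{teo}\label{th:stein}
For every conic domain $W\subset S_\chi$, conditions 1, 3 and 4 of Theorem \ref{th:main} are equivalent.
\end{teo}

\begin{lem}
There are a local model $(X',\chi')$ with $a_{ji}\in\{0,1\}$, a closed holomorphic embedding $\phi:X\to X'$, and a holomorphic submersion $\varrho$ from a neighborhood of $\phi(M)$ to $X$, with the following properties: $\phi$ maps $Z_j$ into $Z'_j$, $\varrho$ maps $Z'_j$ into $Z_j$, and $\varrho\circ\phi=\mathrm{id}$ near $M$.
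\end{lem}

\begin{proof}
Group the adapted local coordinates into blocks $z^J$, $J\subset\{1,\dots,\ell\}$, so that $Z_j=\{z^J=0\ (J\ni j)\}$. The bundle $V_J=\bigcap_{j\notin J}TZ_j|_M\subset TX|_M$ is spanned by the $\partial/\partial z^{J'}$ with $J'\subset J$. Set $E_J=V_J/\sum_{J'\subsetneq J}V_{J'}$.

For $J\neq\emptyset$, let $\mathcal I_J$ be the ideal of $\bigcup_{j\in J}Z_j$. Along $M$, the differential of a section of $\mathcal I_J$ involves only the $dz^{J'}$ with $J'\supset J$. This gives a surjective $\OO_X$-linear map from $\mathcal I_J$ to the sheaf of sections of $E_J^*$. The bundle $E_J^*$ on the Stein manifold $M$ is generated by finitely many sections. By Cartan's Theorem B they lift to the components of a map $\phi^J:X\to\CC^{N_J}$ with entries in $\mathcal I_J$. Let $\phi^\emptyset:X\to\CC^{N_\emptyset}$ be a closed embedding. Set $X'=\prod_J\CC^{N_J}$ and $\phi=(\phi^J)_J$, and define $Z'_j$ by the vanishing of the factors with $J\ni j$.

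Each $d\phi^J$ makes $E_J$ a subbundle of $M\times\CC^{N_J}$. Choose a holomorphic complement $E'_J$, and extend it to a neighborhood of $M$ by a Docquier--Grauert retraction. Consider the map $(z,(v_J))\mapsto\phi(z)+(v_J)$ from $\bigoplus_JE'_J$ to $X'$. Along $M$ its differential is block triangular and invertible. So it maps a neighborhood of $M$ isomorphically onto a neighborhood of $\phi(M)$. It sends $\{z\in Z_j,\ v_J=0\ (J\ni j)\}$ into $Z'_j$, and both have codimension $\sum_{J\ni j}N_J$. After shrinking the neighborhoods, they correspond to each other. We take the bundle projection as $\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stein}]
By \cite[\S4.3]{HP15}, $\phi$ and $\varrho$ extend to the multi-normal deformations. They induce equivariant holomorphic maps of the zero sections with $T_\chi\varrho\circ T_\chi\phi=\mathrm{id}$. Let $W'$ be the component of $(T_\chi\varrho)^{-1}(W)$ containing $T_\chi\phi(W)$. It is a conic domain, and it has a positive logarithm if and only if $W$ has one. Composition defines maps $\varrho^*$ and $\phi^*$ between the sections of our three sheaves over $W$ and over $W'$, and $\phi^*\varrho^*=\mathrm{id}$.

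Suppose that $W'$ has a positive logarithm $w$. For $F\in\A^{CF}_\chi(W)$, the section $\varrho^*F$ has a preimage $f$ by Theorem \ref{th:main}, and $\phi^*f$ is a preimage of $F$. Moreover $\phi^*e^{-w^2}$ is a non-zero flat section.

Suppose that $W'$ has none. Then $\A^{<0}_{\chi'}(W')=0$, and so $\A^{<0}_\chi(W)=0$. Choose a non-zero $h_0\in\OO(X)$ vanishing on all the $Z_j$. Repeat the last paragraph of the proof of Theorem \ref{th:main} with $h=h_0\circ\varrho$, taking $U'$ so small that the closures of the sets $K[0]$ lie in the domain of $\varrho$. If $h(z)\neq0$, then $h(t^uz)$ is a non-zero convergent series in $t$ without constant term. It is a power of a local coordinate, so $\sum_kk!\,h(t^uz)^k$ again diverges. Hence $\varrho^*(\psi\circ h_0)$ has no preimage, and neither has $\psi\circ h_0$.
\end{proof}

\begin{oss}
The Stein hypothesis cannot be omitted. Take a line in $\mathbb P^2$, and let $W$ be its whole normal bundle. Then $\A_\chi(W)$ and $\A^{CF}_\chi(W)$ consist of the constants, so 1 holds and 3 fails.
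\end{oss}

\section{The vanishing theorem}\label{s:van}

We return to the local model and to the complex $\K$ of \eqref{eq:triangle}.

\begin{teo}\label{th:vanishing}
For a conic open set $W\subset S_\chi$, the following conditions are equivalent.
\begin{enumerate}
\item $H^k(W;\rho^{-1}\nu^{sa}_\chi\OO^{\mathrm w}_{X|X\setminus Z})=0$ for all $k\ne0$.
\item $W$ is Stein and contains no positive circle.
\end{enumerate}
\end{teo}

Both conditions can be checked on connected components, so we assume that $W$ is a conic domain.

\subsection{Stein stable open sets}

\begin{lem}\label{lem:exh}
A Stein conic domain $W$ has a smooth exhaustion function $\Phi\ge0$ such that $(z,\tau)\mapsto\Phi(e^{\re\tau}z)$ is plurisubharmonic on $W\times\g_\CC$.
\end{lem}

\begin{proof}
Apply Theorem \ref{th:periods} to $W$, and set $L=\R\Lambda$. Then $W$ is invariant under the compact torus $e^{\ii L}$. Let $v_1,\dots,v_m$ be a basis of a complement of $L$ in $\g$. Let $w_1,\dots,w_m$ be logarithms whose weights vanish on $L$ and are dual to this basis. The set
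$$
W'=\bigl\{(\xi,e^{\ii\tau_1},\dots,e^{\ii\tau_m});\ e^{\sum\tau_kv_k}\xi\in W\bigr\}\subset\CC^n\times(\CC^*)^m
$$
is open and locally Stein, hence Stein. It is invariant under $e^{\ii L}\times(S^1)^m$. By averaging, it has a smooth plurisubharmonic exhaustion $\Psi\ge0$ invariant under this torus. Set $\xi(z)=e^{-\sum w_k(z)v_k}z$ and
$$
\Phi(z)=\Psi\bigl(\xi(z),e^{\ii w_1(z)},\dots,e^{\ii w_m(z)}\bigr)+\sum_k(\re w_k(z))^2 .
$$
Where $\Phi\le C$, the point $(\xi(z),w_1(z),\dots,w_m(z))$ stays in a compact subset of $\{(\xi,\tau);\,e^{\sum\tau_kv_k}\xi\in W\}$. So $z$ stays in a compact subset of $W$. For $\tau=\tau'+\sum\tau_kv_k$ with $\tau'\in L_\CC$, the invariance of $\Psi$ gives
$$
\Phi(e^{\re\tau}z)=\Psi\bigl(e^{\tau'}\xi(z),e^{\ii w_1(z)},\dots,e^{\ii w_m(z)}\bigr)+\sum_k\bigl(\re(w_k(z)+\tau_k)\bigr)^2,
$$
which is plurisubharmonic.
\end{proof}

For an exhaustion $\Phi\geq0$ of an open set $V\subset S_\chi$, put
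$$
D_\Phi=\{(\zeta,s)\in V\times\R^\ell;\ s_j>\Phi(\zeta)\text{ for all }j\},\qquad U_\Phi=p(D_\Phi).
$$
To \emph{enlarge} $\Phi$ means to replace it by $\gamma\circ\Phi$, where $\gamma$ is smooth, convex and increasing, and $\gamma(r)\ge r$. This preserves the property in Lemma \ref{lem:exh}.

If $\Phi$ is as in Lemma \ref{lem:exh}, then $U_\Phi$ is Stein. Indeed, it is the projection to $\CC^n$ of
$$
\{(z,\lambda)\in W\times\CC^\ell;\ \Phi(e^{x(\re\lambda)}z)<\re\lambda_j\text{ for all }j\}.
$$
This open set is pseudoconvex, is invariant under translations by $\ii\R^\ell$, and has convex fibers. By Kiselman's minimum principle \cite{Ki78}, the projection of such a set is pseudoconvex.

The next proposition is proved in the Appendix. Its hypothesis holds in the situation of Lemma \ref{lem:exh} when $W\cap Z=\emptyset$.

\begin{prop}\label{prop:fine}
Let $V\subset S_\chi\setminus Z$ be an open set with a smooth exhaustion $\Phi\ge0$. Assume that, for every $z$, the set $\{s;\,e^{x(s)}z\in V\}$ is convex and $\Phi(e^{x(s)}z)$ is a convex function on it. Then $H^k(V;\E^{<0})=0$ for $k>0$. Moreover $\Gamma(V;\E^{<0})$ is the inductive limit, as $\Phi$ is enlarged, of the spaces of smooth functions on $U_\Phi$ which are flat on $K[R]$ for all compact $K\subset V$ and all $R>\max_K\Phi$.
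\end{prop}

\subsection{Proof of the vanishing}

Assume condition 2 of Theorem \ref{th:vanishing}. Since $W=\widehat W$, Corollary \ref{cor:alt} gives a positive logarithm $w$, and $W\cap Z=\emptyset$. Take $\Phi$ from Lemma \ref{lem:exh}. By Proposition \ref{prop:fine}, $H^k(W;\K)$ is the Dolbeault cohomology of $\Gamma(W;\E^{<0})$.

Let $k\ge1$. After enlarging $\Phi$, a class is represented by a $\db$-closed $(0,k)$-form $\beta$ on $U_\Phi$ which is flat on each of the sets
$$
X_m=K_1[2]\cup\dots\cup K_m[m+1],\qquad K_m=\{\Phi\le m\}.
$$

We first factor out a flat holomorphic function. By \eqref{eq:w} there are numbers $r_m\ge1$, with $r_{m+1}\ge r_m+1$, such that the derivatives of $\beta$ of order at most $m$ are bounded by $|e^{2mw}|$ on $X_m\cap\{\re w\le-r_m\}$. Let $\omega:\R\to\R$ be the piecewise linear function with $\omega(-r_m)=m$ which is constant on $[-r_1,\infty)$. It is $1$-Lipschitz. Hence the entire function
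$$
\tilde\omega(\lambda)=\pi^{-1/2}\int_\R\omega(r)e^{-(\lambda-r)^2}dr
$$
equals $\omega(\re\lambda)+O(1)$ on each horizontal strip. Set $\Xi=\exp(w\,\tilde\omega(w))$. For compact $K\subset W$, the exponent is moderate on $K[0]$, and there
$$
\log|\Xi|=\omega(\re w)\re w+O(1+|w|).
$$
Since $\omega(r)\to\infty$ as $r\to-\infty$, the function $\Xi$ is flat by \eqref{eq:w}.

Fix $m_0$ and a derivative of $\beta/\Xi$. For large $m$, this derivative is bounded by $C|e^{(m-C)w}|$ on $X_{m_0}\cap\{-r_{m+1}\le\re w\le-r_m\}$, with $C$ independent of $m$. Hence $\beta/\Xi$ is flat on every $X_{m_0}$. In particular its coefficients are bounded by $1$ on $K_m[R_m]$ for suitable $R_m$. Enlarging $\Phi$ by a function $\gamma$ with $\gamma(m-1)\ge R_m$ for all $m$, we may assume that $\beta/\Xi$ is bounded on the Stein open set $U_\Phi$.

By \cite[Lemma 4.4.1]{Ho90}, the equation $\db h=\beta/\Xi$ has a solution in $L^2(U_\Phi,e^{-\|z\|^2})$. The solution of least norm satisfies $\db^*h=0$, where $\db^*$ is the formal adjoint for this weight. Thus
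$$
(\db\db^*+\db^*\db)h=\db^*(\beta/\Xi).
$$
This system has polynomial coefficients, and its principal part is a multiple of the Laplacian. Apply the interior elliptic estimates on the polydiscs \eqref{eq:disc}. They show that $h$ is smooth, and moderate on $K[R]$ for every compact $K\subset W$ and large $R$. Therefore $\Xi h$ has coefficients in $\Gamma(W;\E^{<0})$, and $\db(\Xi h)=\beta$. This proves $2\Rightarrow1$.

\subsection{Proof of the converse}

Assume condition 1. By \eqref{eq:triangle}, the map $\A_\chi(W)\to\A^{CF}_\chi(W)$ is surjective. By Theorem \ref{th:main}, $W$ contains no positive circle and has a positive logarithm $w$.

Suppose that $W$ is not Stein. Let $y$ be a boundary point of $W$ in $\widehat W$. Then $z^0=\varpi(y)$ is not in $W$. Adding a constant to $w$, we may assume $w(y)=0$. Set
$$
h_0=e^{2\pi\ii w}-1,\qquad(h_1,\dots,h_n)=e^{-wa}z-z^0 .
$$
These functions are holomorphic on $\widehat W$, are invariant under $e^a$, and vanish at $y$. They are moderate on $K[0]$ for compact $K\subset W$.

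We claim that $\max_i|h_i|\ge C^{-1}d^{|a|}$ on $K[0]$. Let $z\in K[0]$, and suppose that $\varepsilon=\max_i|h_i(z)|$ is small. There is an integer $k$ with $|w(z)-k|\le C\varepsilon$, and then $|e^{-ka}z-z^0|\le C\varepsilon$. As $\re w$ is bounded above on $K[0]$, so is $k$. Hence $|z-e^{ka}z^0|\le C\varepsilon$. But $e^{ka}z^0\notin W$, so the claim follows from \eqref{eq:disc}.

Consequently the functions $\bar h_i/\sum_j|h_j|^2$ are moderate and act on $\E^{<0}|_W$. They give a contracting homotopy for the Koszul complex of $(h_0,\dots,h_n)$ with coefficients in $\E^{<0}|_W$. So the total Koszul complex with coefficients in the Dolbeault complex $\K|_W$ is exact, and its hypercohomology vanishes. By condition 1, this hypercohomology is the cohomology of the Koszul complex with coefficients in $H^0(W;\K)=\A^{<0}_\chi(W)$. In particular
$$
e^{-w^2}=\sum_ih_if_i
$$
with $f_i$ holomorphic on a stable open set $U$ generating $W$. On $U_k=e^{ka}U$ we get $e^{-(w-k)^2}=\sum_ih_i\cdot(f_i\circ e^{-ka})$, and this identity extends to $\widehat{U_k}$. By Lemma \ref{lem:limit}, for large $k$ some point of $\widehat{U_k}$ is mapped to $y$. There the identity reads $e^{-k^2}=0$, which is absurd. Theorem \ref{th:vanishing} is proved. \qed

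\begin{oss}
Let $B$ be a box disjoint from $Z$. Then $e^\g B$ is Stein, by Kiselman's principle applied to $\{(z,\tau)\in\CC^n\times\g_\CC;\,e^{\re\tau}z\in B\}$. It contains no positive circle, since each $I_j$ contains the index of a sectorial factor of $B$. A flat closed form on $B[R]$ defines a section over $e^\g B$. So Theorem \ref{th:vanishing} shows that $\K=\A^{<0}_\chi$ outside $Z$, and the Borel--Ritt sequence of sheaves is exact there. This includes the corresponding statements of \cite[\S4.5]{HP15}.
\end{oss}

\section{Examples}\label{s:ex}

In this section we make the criterion explicit in three situations.

\begin{es}[Convex sets]
Let $W$ be a convex conic domain, for any action. If it contains a positive circle, it contains the barycenter of that circle, which lies in $Z$. Conversely, a point of $Z_j$ is a constant circle of direction $a_j$. Since $W$ is Stein, the conditions of Theorems \ref{th:main} and \ref{th:vanishing} hold if and only if $W\cap Z=\emptyset$.
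\end{es}

\begin{es}[Majima's asymptotics and cusp asymptotics]
Assume $\g=\R^n$. Let $\Delta$ be any connected open subset of the torus $(\R/2\pi\Z)^n$, and let $W=\{z\in(\CC^*)^n;\,\arg z\in\Delta\}$. Denote by $\Gamma\subset\Z^n$ the image of the fundamental group of $\Delta$. A logarithm of weight $c$ is locally $\sum_ic_i\log z_i$ plus a constant, so it exists if and only if $c$ vanishes on $\Gamma$. Thus the Borel--Ritt theorem holds on $W$ if and only if
$$
\Gamma\cap\sigma=\{0\}.
$$
For Majima's asymptotics, $\sigma=\R^n_{\ge0}$. In $\CC^2$ the theorem holds on the monomial sector $\{|\arg z_1z_2|<\epsilon\}$, $\epsilon<\pi$. It fails as soon as $\Delta$ contains a loop of class $(1,1)$, however thin $\Delta$ is. For the cusp asymptotics of \cite[\S5.2]{HP15}, we have $a_1=(3,2)$ and $a_2=(1,1)$. If $\Gamma=\Z(p,q)$, the theorem fails exactly when $q\ne0$ and $1\le p/q\le3/2$.
\end{es}

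\begin{es}[Two wedges]
Let $X=\CC^2$, $\ell=1$ and $a_1=(1,1)$, so that $Z=\{0\}$. For $0<\epsilon<\pi/2$ set $W_i=\{z_i\ne0,\ |\arg z_i|<\epsilon\}$ and $W=W_1\cup W_2$. This set is contractible and contains no positive circle. A normalized positive logarithm would be $\log z_1+g_1(z_2/z_1)$ on $W_1$ and $\log z_2+g_2(z_1/z_2)$ on $W_2$, with $g_1,g_2$ entire. Then $\log\xi=g_1(\xi)-g_2(1/\xi)$ near $\xi=1$, which is impossible. So every formal power series is an asymptotic expansion on each wedge, but on their union the Borel map is injective and not surjective. This shows that $\widehat W$ cannot be replaced by $W$ in Theorem \ref{th:main}.
\end{es}

\appendix
\section{Appendix: proof of Proposition \ref{prop:fine}}

Let $\mathcal L$ be the restriction to $S_\chi\setminus Z$ of the sheaf of smooth functions on $\widetilde X$ which vanish outside $\Omega$. It is a module over the smooth functions of $\zeta$, hence fine. On $\Omega$ we use the coordinates $(z,s)$, where $z=e^{-x(s)}\zeta$. In these coordinates
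$$
\frac{\partial}{\partial s_j}=-t_j\partial_{t_j}+\sum_ia_{ji}(\zeta_i\partial_{\zeta_i}+\bar\zeta_i\partial_{\bar\zeta_i}),
$$
and this vector field is smooth on $\widetilde X$. So the de Rham complex $\mathcal L^\bullet$ in the variables $s$, with coefficients in $\mathcal L$, is defined.

Let $V$ and $\Phi$ be as in the proposition. We compute the cohomology of $\Gamma(V;\mathcal L^\bullet)$. As $\Phi$ is enlarged, the sets
$$
\widetilde D_\Phi=\{(\zeta,t);\ \zeta\in V,\ |t|<e^{-\Phi(\zeta)}\}
$$
form a basis of neighborhoods of $V$ in $\widetilde X$. We may therefore assume that a given cocycle is a closed form on $\widetilde D_\Phi$. On $D_\Phi=\widetilde D_\Phi\cap\Omega$ set
$$
\Theta=\Phi(\zeta)+\sum_j\Bigl(\frac1{s_j-\Phi(\zeta)}+e^{-s_j}\Bigr),\qquad D^C=\{\Theta\le C\}.
$$
Each $D^C$ is relatively compact in $\widetilde D_\Phi$, and each compact subset of $\widetilde D_\Phi$ meets $\Omega$ inside some $D^C$. Hence a smooth function on $D_\Phi$ extends smoothly by zero to $\widetilde D_\Phi$ if and only if, on each $D^C$, all its derivatives in $(\zeta,t)$ are $O(e^{-N|s|})$ for every $N$. On $D^C$, each derivative of the change of coordinates between $(\zeta,t)$ and $(z,s)$, in either direction, is bounded by a power of $e^{|s|}$ times a constant. By \eqref{eq:d}, the condition is therefore equivalent to the following one:
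\begin{equation}\label{eq:flatL}
\text{on each $D^C$, all derivatives in $(z,s)$ are $O(d(z)^N)$ for every $N$.}
\end{equation}

For fixed $z\in U_\Phi$, the fiber of $D_\Phi$ is convex. The function $\Theta(z,\cdot)$ is convex on it, with Hessian at least $e^{-|s|}$ times the identity. Its sublevel sets are compact by \eqref{eq:d}. Hence it has a unique minimum point $s^0(z)$, which depends smoothly on $z$. If $z\in p(D^C)$, then $(z,s^0(z))\in D^C$. There the derivatives of $\Theta$ and the inverse of its Hessian in $s$ are bounded by negative powers of $d(z)$. Differentiating the equation $\partial_s\Theta(z,s^0(z))=0$, we see that $s^0$ is moderate on $p(D^C)$.

The homotopy $(z,s)\mapsto(z,\,rs+(1-r)s^0(z))$, $0\le r\le1$, preserves each $D^C$ and has moderate derivatives there. So the associated Poincar\'e operator preserves \eqref{eq:flatL}. It follows that $\Gamma(V;\mathcal L^\bullet)$ is exact in positive degrees. Its cocycles of degree zero are the functions $f\circ p$, where $f$ is smooth on $U_\Phi$ and flat on every $p(D^C)$. This is the flatness condition of the proposition, because each $D^C$ is covered by finitely many sets $K\times[R,\infty)^\ell$ with $R>\max_K\Phi$, and each such set lies in some $D^C$.

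Every box disjoint from $Z$ satisfies the hypothesis of the proposition. To see this, add up the functions $(r^2-|z_i|^2)^{-1}$ for the discs of radius $r$, and non-negative smooth convex exhaustions in $\log z_i$ for the annular sectors. The computation above, applied to boxes, shows that $f\mapsto f\circ p$ makes $\mathcal L^\bullet$ a fine resolution of $\E^{<0}$ on $S_\chi\setminus Z$. Applied to $V$, it now gives the proposition. \qed

\end{document}
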